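\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\iid}{i.i.d.}

\title{A finitary Markov random field\\ need not be finitarily Bernoulli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stationary Markov chain which is a finitary factor of an \iid\ process is known to be finitarily isomorphic to one. We show that this fails for Markov random fields. For every $d\ge2$ we construct a finite-valued nearest-neighbour Markov random field on $\Z^d$ which is a finitary factor of an \iid\ process, but is not finitarily isomorphic to any \iid\ process, even after taking its product with an arbitrary process. The main step is to show that such an isomorphism would let distant parts of the \iid\ process compute the same random site.
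\end{abstract}

\section{Introduction}

Every factor of an \iid\ process is isomorphic to an \iid\ process. Rudolph asked, and Smorodinsky conjectured, that the same holds when all maps are required to be finitary. This is true for Markov chains and false for general processes. Most of the processes for which finitary codings have been studied in statistical mechanics are Markov random fields, so it is natural to ask whether the Markov property is still enough in higher dimensions. We show that it is not.

All processes in this paper are stationary and indexed by $\Z^d$. A process $X$ is a \textbf{factor} of a process $V$ if $X=\varphi(V)$ for a measurable map $\varphi$ which commutes with translations. The factor is \textbf{finitary} if $X_0$ is determined by the restriction of $V$ to $[-R,R]^d$, where $R$ is an almost surely finite stopping time for the filtration of such boxes. Two processes are \textbf{finitarily isomorphic} if there is an invertible finitary factor map between them whose inverse is finitary. We put no restriction on the alphabet of an \iid\ process.

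A finite-valued process $X$ is a \textbf{Markov random field} if, for each finite $\Delta\subset\Z^d$, the conditional law of $X$ on $\Delta$ given $X$ off $\Delta$ depends only on the values at sites adjacent to $\Delta$. A \textbf{shift of finite type} is the set of configurations which satisfy a translation-invariant rule of bounded range. We say that $X$ is \textbf{uniform} on such a shift if it belongs to the shift and all these conditional laws are uniform over the admissible ways to fill in $\Delta$. If the rule only involves pairs of adjacent sites, then such an $X$ is a Markov random field.

\begin{thm}\label{thm:main}
For every $d\ge2$ there is a finite-valued Markov random field $X$ on $\Z^d$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $X$ is a finitary factor of an \iid\ process.
\item $X$ is not finitarily isomorphic to an \iid\ process. Neither is $(X,Y)$, for any process $Y$ independent of $X$.
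\item $X$ is uniform on a nearest-neighbour shift of finite type, and for some function $f$ the process $(f(X_v))_v$ is \iid\ and almost surely determines $X$.
\end{enumerate}
\end{thm}

The assumption $d\ge2$ is necessary. A finite-valued Markov random field on $\Z$ is a Markov chain \cite{CHMMP}. If it satisfies (i) then it is mixing, and hence finitarily isomorphic to an \iid\ process \cite{KS2}.

\subsection{Prior results}

Keane and Smorodinsky proved that entropy classifies finite-valued \iid\ processes \cite{KS1}, and then mixing finite-state Markov chains \cite{KS2}, up to finitary isomorphism. Rudolph \cite{R2} extended this to mixing countable-state chains with finite entropy and exponential return times, and Spinka \cite{S2} removed the entropy assumption. Since mixing and exponential return times are necessary for a finitary coding, a Markov chain is a finitary factor of an \iid\ process exactly when it is finitarily isomorphic to one.

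The corresponding statement for all processes \cite{R1,Sm} was disproved by Gabor \cite{Ga}, whose result is the closest to ours. His process on $\Z$ repeats long typical words too often, and therefore has no \iid\ finitary factor of full entropy. By (iii), our field does have such a factor, so a different obstruction is needed.

On $\Z^d$, van den Berg and Steif \cite{BS} began the study of finitary codings of Markov random fields, and general sufficient conditions were given by Spinka \cite{S1}. Meyerovitch and Spinka \cite{MS} showed that a finite-valued finitary factor $X$ of an \iid\ process can be coupled with a process $X'$ of arbitrarily small entropy so that $(X,X')$ is finitarily isomorphic to an \iid\ process. By (ii), one cannot always take $X'$ independent of $X$, whatever its entropy, even when $X$ is Markov.

Our proof of (i) uses the coding theorem of Angel and Spinka \cite{AS} for countable-state Markov chains. We apply it to a system of random intervals, as is done in \cite{S3}. To obtain a finite alphabet we use self-simulation, a method due to G\'acs \cite{Gacs} and to Durand, Romashchenko and Shen \cite{DRS}. A mixing process cannot contain the periodic grids on which that method usually runs, and we replace them by random nets.

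\subsection{Outline}

We work in $\Z^2$. All objects are factors of the \textbf{source} $U$, an \iid\ process with an infinite sequence of fair bits at each site. A discrete random variable is \textbf{local} if its value is almost surely determined by a finite random set of these bits. In other words, each of its level sets is a union of cylinders, up to a null set.

In Section~\ref{sec:bars} we define random sets $T_3,T_4,\dots$ of rapidly decreasing density, whose points carry random keys. Each point of $T_k$ computes a hash of the position and key of a nearby point of $T_{k+1}$, and displays the result as the length of a horizontal bar. We let $B_v$ be the parity of the number of bars which cover $v$. A \textbf{companion} is a finite-valued factor $Z$ of the source such that $Z_0$ is local, and such that the sets $T_k$ and the keys of their points are measurable functions of $Z$.

The proof has three parts. First, long bars are so rare that they do not prevent a finitary coding.

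\begin{prop}\label{prop:coding}
For every companion $Z$, the process $(Z,B)$ is a finitary factor of an \iid\ process.
\end{prop}

Second, the bars do prevent a finitary isomorphism with an \iid\ process $V$. Since the map from $V$ is finitary, $V$ looks unusual along a bar. Since its inverse is finitary, $V$ looks typical beyond the end of the bar. Thus the length of a bar can be read from $V$ once its starting point is known. Reading the bars of $T_k$ locates a point of $T_{k+1}$, and the errors made in repeating this step are summable. Eventually a point of $T_{k+1}$ is located from each of two disjoint parts of $V$, which is impossible.

\begin{prop}\label{prop:no-iso}
For every companion $Z$ and every process $Y$ independent of the source, $(Z,B,Y)$ is not finitarily isomorphic to an \iid\ process.
\end{prop}

Third, a suitable companion allows the whole construction to be verified by a rule of bounded range.

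\begin{prop}\label{prop:markov}
There is a companion $Z$ such that $(Z,B)$ is uniform on a shift of finite type. Moreover, for some function $f$ the process $(f(Z_v))_v$ is \iid\ and almost surely determines $(Z,B)$.
\end{prop}

\section{Proofs}

Distances are measured in the supremum norm, and $\Lambda(v,r)$ is the set of sites within distance $r$ of $v$. The \emph{first} point of a finite set always refers to the lexicographic order. Positive constants $c,C$ may change from line to line and never depend on the level $k$.

We shall use a standard large deviation bound (see \cite{MaSh,St}).

\begin{lemma}\label{lem:ld}
Suppose that $(\mathbf 1_{E_v})_v$ is a finitary factor of an \iid\ process and that $\P(E_0)>0.9$. Then the probability that $E_v$ occurs at fewer than $0.8g$ sites of a given horizontal segment of $g$ sites is at most $Ce^{-cg}$.
\end{lemma}

\begin{proof}
For large $r$, the event that $E_0$ occurs and the coding radius is at most $r$ has probability greater than $0.9$. Its translates along the segment split into $2r+1$ families of independent events. Apply Hoeffding's inequality to each family.
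\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $d=2$ and take $Z$ from Proposition~\ref{prop:markov}. Let $X_v$ be the pattern of $(Z,B)$ on $\Lambda(v,r)$, where $r$ exceeds the range of the rule. The admissible patterns, with the requirement that patterns at adjacent sites agree on their overlap, define a nearest-neighbour shift of finite type. Conditioning on $X$ off a finite set is the same as conditioning on $(Z,B)$ off a smaller finite set, so $X$ is uniform on this shift. Since $X$ is finitarily isomorphic to $(Z,B)$, the theorem follows from the three propositions.

For $d>2$, place independent copies of this field on the translates of $\Z^2\times\{0\}$. Properties (i) and (iii) are inherited. The proof of Proposition~\ref{prop:no-iso} applies without change, provided that the boxes in which processes are observed are taken to be $d$-dimensional. The points, bars and squares used there remain in the plane through the origin. \qed

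\subsection{Construction of the bars}\label{sec:bars}

Let $A$ be a large multiple of $4$. The elementary inequalities below hold for all large $A$, and one further lower bound on $A$ is imposed in Section~\ref{sec:markov}. Put $N_k:=2^{A^k}$ for $k\ge0$, and for $k\ge3$ put
\[
g_k:=N_{k-2}^5,\qquad S_k:=(2^{k+1}+1)g_k,\qquad n_k:=N_{k-2}^8,\qquad L_k:=2^{n_k}N_k^2 .
\]
Note that $S_k\le n_k$. Let $\F_k$ be the field with $N_{k-1}^{10}$ elements, presented over the two-element field by the lexicographically first irreducible polynomial of the appropriate degree.

We divide the source bits at $v$ into one \emph{spare bit} and finite strings $U_k(v)$, one for each level $k\ge0$. The string $U_k(v)$ contains a \emph{first priority}, uniform in $\{1,\dots,8N_{k+1}^2\}$. For $k\ge3$ it also contains a \emph{second priority}, uniform in $\{1,\dots,8L_k^2\}$, a \emph{key} $\kappa_k(v)$, uniform in $\F_k^2$, and $2n_k$ \emph{arming bits}. We say that $v$ is \textbf{$k$-armed} if all these arming bits equal $1$. This has probability $4^{-n_k}$.

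\paragraph{Greedy selection.}
Suppose that the sites have independent uniform priorities in $\{1,\dots,8R^2\}$. Rank them by priority, breaking ties lexicographically. A subset $P'$ of a set $P$ is \textbf{$R$-greedy} if, for every $q\in P$,
\[
q\in P' \iff \text{no point of $P'$ at distance less than $R$ from $q$ outranks $q$.}
\]
Then distinct points of $P'$ are at distance at least $R$, and each point of $P$ is at distance less than $R$ from $P'$. If $P'$ is stationary, it follows that
\begin{equation}\label{eq:density}
\P(v\in P')\le R^{-2}.
\end{equation}
An \emph{ascending chain} is a sequence of sites of increasing rank with steps shorter than $R$. The expected number of ascending chains of $n$ sites starting at a given site is at most $(4R^2)^n(n+1)^{8R^2}(8R^2)^{-n}$, which tends to $0$. Thus almost surely only finitely many sites can be reached from any site by such chains. By induction along the chains, every set $P$ then has exactly one $R$-greedy subset. If membership in $P$ is local, so is membership in this subset.

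Let $P_0:=\Z^2$, and let $P_{k+1}$ be the $N_{k+1}$-greedy subset of $P_k$ for the first priorities of level $k$. For $k\ge1$, call a set a \textbf{$k$-net} if its points are at mutual distance at least $N_k$ and every site is at distance less than $2N_k$ from it. The only $0$-net is $\Z^2$. Then $P_k$ is a $k$-net. Note that a $k$-net meets every square of side $4N_k$.

For $k\ge3$, let $T_k$ be the $L_k$-greedy subset of the set of $k$-armed points of $P_k$, for the second priorities of level $k$. Let $a_k(v)$ be the first point of $T_k\cap\Lambda(v,2L_k)$, if there is one. It exists whenever $\Lambda(v,L_k)$ contains a $k$-armed point of $P_k$. This box contains at least $L_k^2/(4N_k^2)$ points of $P_k$, and the arming bits are independent of $P_k$. Hence
\begin{equation}\label{eq:exists}
\P(a_k(v)\text{ does not exist})\le e^{-N_k^2/4}.
\end{equation}

\paragraph{Symbols.}
We use a standard form of universal hashing \cite{CW}. Write the pairs $(u,\kappa)$ with $\|u\|\le3L_{k+1}$ and $\kappa\in\F_{k+1}^2$ in binary, as distinct strings $(x_i)$ of a common length less than $N_{k-1}^9$. For a key $(\alpha,\beta)\in\F_k^2$, let
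\[
h_k\big((\alpha,\beta);u,\kappa\big)\in\{1,\dots,2^k\}
\]
encode the first $k$ binary coordinates of $\beta\sum_ix_i\alpha^i$. For two distinct pairs, the two polynomials agree at a uniform $\alpha$ with probability at most $1/N_{k-1}$. When they do not, the difference of the two products is uniform in $\F_k$. Thus, for a uniform key,
\begin{equation}\label{eq:hash}
\text{two distinct pairs have the same hash with probability at most }2^{1-k}.
\end{equation}
If $p\in T_k$ and $z=a_{k+1}(p)$ exists, the \textbf{symbol} of $p$ is
\[
\sigma_k(p):=h_k\big(\kappa_k(p);\,z-p,\ \kappa_{k+1}(z)\big).
\]
In all other cases we put $\sigma_k(p):=0$.

\paragraph{Bars.}
Given $p$ and $k\ge3$, divide the segment $\{p+ie_1:0\le i<S_k\}$ into \textbf{windows} of $g_k$ sites, numbered $0,1,\dots,2^{k+1}$ from the left. If $p$ is $k$-armed, we call this segment a \textbf{track} of type $k$ rooted at $p$, whether or not $p\in T_k$.

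Suppose that $\sigma_k(p)=h\neq0$ and that window $2h$ meets $P_{k-2}$. Let $p'$ be the leftmost point of $P_{k-2}$ in this window. The sites from $p$ up to, but excluding, $p'$ form a \textbf{bar} of type $k$, with \emph{ends} $p$ and $p'$. In all other cases $p$ has no bar of type $k$. A bar of type $k$ is contained in a track of type $k$, and its ends lie in $P_{k-2}$. For fixed $p$ and $k$, the bar is local.

The expected number of tracks covering a site is
\begin{equation}\label{eq:cover}
\sum_{k\ge3}4^{-n_k}S_k<0.01 .
\end{equation}
We may therefore define $B_v$ to be the number of bars covering $v$, modulo $2$.

\subsection{Proof of Proposition~\ref{prop:coding}}\label{sec:coding}

We use the following result \cite[Theorem~1]{AS}: a stationary, irreducible and aperiodic Markov chain on a countable state space is a finitary factor of an \iid\ process if the return time to some state has exponential tails.

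Let $\Gamma_v$ be the finite set of pairs $(i,k)$ such that $0\le i<S_k$ and $v-ie_1$ is $k$-armed. Thus $\Gamma_v$ lists the tracks covering $v$. The rows of $\Gamma$ are independent stationary Markov chains on a countable state space. Every state communicates with the empty state, which can follow itself, so the chain is irreducible and aperiodic.

Start the chain from the empty state at time $0$, and let $\ell_j$ be the length of the longest track rooted at time $j$, or $0$ if there is none. If the chain has not returned by time $t$, then $\ell_1+\dots+\ell_t\ge t$. The $\ell_j$ are independent and
\[
\E e^{\ell_1}\le1+\sum_{k\ge3}4^{-n_k}e^{S_k}<2 .
\]
So this event has probability at most $(2/e)^t$. Applying the quoted theorem to each row shows that $\Gamma$ is a finitary factor of an \iid\ process.

Given $\Gamma$, the source variables at different sites are independent, and the law of the one at $v$ depends only on $\Gamma_v$. Using one further uniform variable at each site, we see that
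\begin{equation}\label{eq:joint}
(U,\Gamma)\text{ is a finitary factor of an \iid\ process.}
\end{equation}
Finally, $(Z,B)$ is a finitary factor of $(U,\Gamma)$. Indeed, $Z_0$ is local, and $\Gamma_0$ names finitely many bars which might cover the origin, each of which is local. A composition of finitary factor maps is finitary, so the proposition follows. \qed

\subsection{Proof of Proposition~\ref{prop:no-iso}}

Suppose that $V$ is an \iid\ process and that $V$ and $(Z,B,Y)$ are finitary functions of each other. Then $Y$ is a finitary factor of an \iid\ process. By \eqref{eq:joint} and independence, so is $(U,\Gamma,Y)$. Constants in this section may depend on the isomorphism.

By \eqref{eq:cover}, $\P(B_0=0)>0.99$. Since $B$ is a finitary factor of $V$, there are $r$ and an event $G_0$, determined by $V$ on $\Lambda(0,r)$, such that
\[
G_0\subset\{B_0=0\}\qquad\text{and}\qquad\P(G_0)>0.98 .
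\]
Let $G_w$ be its translate to $w$. For a site $p$ and $k\ge3$, define the \textbf{reading} $\hat\sigma_k(p)$ to be the number of odd-numbered windows of $p$ in which $G_w$ occurs at fewer than half of the sites. It is determined by $V$ on $\Lambda(p,S_k+r)$.

\begin{lemma}\label{lem:read}
Let $\eta_k$ be the probability that some $p\in\Lambda(0,2L_k)$ satisfies $\sigma_k(p)\neq0$ and $\hat\sigma_k(p)\neq\sigma_k(p)$. Then $\sum_k\eta_k<\infty$.
\end{lemma}

\begin{proof}
Since $V$ is a finitary factor of $(Z,B,Y)$, there are $s$ and a measurable set $\cA$ of patterns on $\Lambda(0,s)$ with the following property. The pattern of $(Z,B,Y)$ belongs to $\cA$ with probability greater than $0.97$, and when it does, $G_0$ almost surely occurs. We may assume that every pattern in $\cA$ has $B$-value $0$ at its centre.

Choose $k_1$ so that, with probability greater than $0.99$, no track of type greater than $k_1$ meets $\Lambda(0,s)$. Define $B'$ as we defined $B$, but using only bars of type at most $k_1$. The pattern of $(Z,B')$ on $\Lambda(0,s)$ is local. Hence there is a fixed finite set $J$ of source bits whose values determine this pattern with probability greater than $0.99$. Let $E_0$ be the event that
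\begin{itemize}
\item the values of the bits in $J$ determine $(Z,B')$ on $\Lambda(0,s)$,
\item no track of type greater than $k_1$ meets $\Lambda(0,s)$, and
\item the pattern of $(Z,B',Y)$ on $\Lambda(0,s)$ belongs to $\cA$.
\end{itemize}
Then $\P(E_0)>0.95$. The indicators of the translates $E_w$ form a finitary factor of $(U,\Gamma,Y)$, so Lemma~\ref{lem:ld} applies to them.

We also need to know that windows meet $P_{k-2}$. A site belongs to $P_j$ if, at each level $i<j$, its first priority has the largest possible value and no other site at distance less than $N_{i+1}$ has this value. This has probability at least $\prod_{i=1}^j(16N_i^2)^{-1}\ge N_j^{-3}$, independently for sites spaced $2N_j$ apart. Taking $j=k-2$, we see that a window misses $P_{k-2}$ with probability at most $e^{-N_{k-2}/2}$.

Now let $k$ be larger than $k_1$ and than the levels of all bits in $J$, and fix a site $p$. Let $U^*$ be obtained from $U$ by resampling the arming bits of level $k$ at $p$. Say that $p$ is \emph{clear} if, for $(U^*,Y)$, each window of $p$ meets $P_{k-2}$ and contains at least $0.8g_k$ sites $w$ at which $E_w$ occurs. Since $(U^*,Y)$ has the law of $(U,Y)$ and is independent of the original arming bits,
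\begin{equation}\label{eq:clear}
\P(p\text{ is $k$-armed and not clear})\le 4^{-n_k}\cdot C2^ke^{-cN_{k-2}} .
\end{equation}

Suppose that $p$ is clear and that $\sigma_k(p)=h\neq0$. The set $P_{k-2}$ is the same for $U$ and $U^*$, so $p$ has a bar of type $k$. This bar covers the odd windows $1,3,\dots,2h-1$ and misses the other odd windows. Let $w$ be a site at which $E_w$ occurs for $(U^*,Y)$. On $\Lambda(w,s)$, the pair $(Z,B')$ is the same for both sources. For the source $U$, the only bar of type greater than $k_1$ which can meet this box is the bar just described. If it covers $w$, then $B_w=1$, so $G_w$ fails. If it misses $\Lambda(w,s)$, then the pattern of $(Z,B,Y)$ around $w$ belongs to $\cA$, so $G_w$ occurs.

Thus $G_w$ occurs at no more than $0.2g_k$ sites of each covered odd window, and at no fewer than $0.8g_k-s-1$ sites of each other odd window. For large $k$ this gives $\hat\sigma_k(p)=h$. Summing \eqref{eq:clear} over $p\in\Lambda(0,2L_k)$ and using $4^{-n_k}L_k^2=N_k^4$, we obtain
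\[
\eta_k\le C2^kN_k^4e^{-cN_{k-2}} .
\]
This is summable, since $N_k=N_{k-2}^{A^2}$.
\end{proof}

A \textbf{$k$-guess of range $R$} is a random element of $\Lambda(0,2L_k)\times\F_k^2$ which is determined by $V$ on $\Lambda(0,R)$. It is \emph{correct} if $a_k(0)$ exists and the guess equals $(a_k(0),\kappa_k(a_k(0)))$. Its \emph{error} is the probability that it is not correct. By translation, it yields a guess for $a_k(v)$ and its key at every site $v$.

The next lemma turns a $k$-guess into a $(k+1)$-guess. It is essential that the error increases only additively, since we have no control over where the wrong guesses lie.

\begin{lemma}\label{lem:step}
There is a summable sequence $(\delta_k)$ such that the following holds for all large $k$. If there is a $k$-guess of range $R$ and error $e$, then there is a $(k+1)$-guess of range $R+2L_k^2$ and error at most $e+\delta_k$.
\end{lemma}

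\begin{proof}
Let $K:=[0,L_k^2)^2$. Call the elements of $\Lambda(0,2L_{k+1})\times\F_{k+1}^2$ \emph{candidates}. There are at most $2^{N_{k-1}^9}$ of them. The \emph{true} candidate is $(z,\kappa)$, where $z=a_{k+1}(0)$ and $\kappa=\kappa_{k+1}(z)$.

Let $\Omega_k$ be the event that $z$ exists and that $a_{k+1}(v)=z$ for all $v\in\Lambda(0,10L_k^2)$. If $z$ exists and $\Omega_k$ fails, then $T_{k+1}$ has a point whose norm is within $10L_k^2$ of $2L_{k+1}$. By \eqref{eq:density} and \eqref{eq:exists},
\begin{equation}\label{eq:omega}
\P(\Omega_k^c)\le e^{-N_{k+1}^2/4}+CL_k^2/L_{k+1},
\end{equation}
which is summable.

Say that $v\in K$ \emph{confuses} a false candidate $(z',\kappa')$ if $p=a_k(v)$ exists and
\[
h_k(\kappa_k(p);z'-p,\kappa')=h_k(\kappa_k(p);z-p,\kappa).
\]
Let $\Omega_k'$ be the event that $\Omega_k$ occurs and that no false candidate is confused by more than $3\cdot2^{-k}|K|$ sites. To bound its probability, condition on $T_k$, on $T_{k+1}$ and on the keys of level $k+1$. The keys of level $k$ remain independent and uniform. By \eqref{eq:hash}, the number of sites confusing a given false candidate is a weighted sum of independent indicators, each of mean at most $2^{1-k}$. The weights are $|\{v\in K:a_k(v)=p\}|\le25L_k^2$, and their sum is at most $|K|=L_k^4$. Hoeffding's inequality gives
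\[
\P(\Omega_k\setminus\Omega_k')\le2^{N_{k-1}^9}\exp\big(-c\,4^{-k}L_k^2\big),
\]
which is also summable.

We now describe the decoder. For $v\in K$, let $(p_v,\kappa_v)$ be the given guess at $v$. Say that $v$ \emph{supports} a candidate $(z',\kappa')$ if
\[
\hat\sigma_k(p_v)=h_k(\kappa_v;z'-p_v,\kappa').
\]
Put $\eps:=2^{-k/2}$, and begin with all sites of $K$ unlabelled. As long as some candidate is supported by at least $\eps|K|$ unlabelled sites, take the first such candidate and make it the label of all its unlabelled supporters. At most $1/\eps$ labels are used. For large $k$, the labelling is determined by $V$ on $\Lambda(0,R+2L_k^2)$.

Call $v$ \emph{sound} if the guess at $v$ is correct and $\hat\sigma_k(p_v)=\sigma_k(p_v)$. On $\Omega_k'$, whenever $v\in K$ and $a_k(v)$ exists, we have $a_{k+1}(a_k(v))=z$. Hence, on this event, every sound site supports the true candidate. Also,
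\[
\P(\Omega_k'\text{ occurs and $v$ is not sound})\le e+\eta_k .
\]
On $\Omega_k'$, fewer than $\eps|K|$ sound sites remain unlabelled, as otherwise the procedure would continue. A sound site which receives a false label confuses that label, so there are at most $3\cdot2^{-k}|K|/\eps=3\eps|K|$ such sites. Averaging over $K$, we find a deterministic $v\in K$ which is labelled by the true candidate with probability at least $1-e-\delta_k$, where
\[
\delta_k:=\eta_k+4\cdot2^{-k/2}+1-\P(\Omega_k').
\]
The label of this site, with an arbitrary default value, is the required guess.
\end{proof}

We can now finish the proof. Choose $k_0$ so large that Lemma~\ref{lem:step} applies from $k_0$ on, that $\sum_{k\ge k_0}\delta_k<0.05$, and that $a_{k_0}(0)$ exists with probability greater than $0.99$. Since $Z$ is a companion, $a_{k_0}(0)$ and its key are measurable functions of $V$. Hence there is a $k_0$-guess of some finite range with error less than $0.05$. By Lemma~\ref{lem:step}, for every large $k$ there is a $(k+1)$-guess of range $3L_k^2$ with error less than $0.1$.

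Let $\xi$ and $\xi'$ be the sites guessed at $0$ and at $7L_k^2e_1$. They depend on disjoint parts of $V$, so they are independent. By \eqref{eq:omega}, $\P(\xi=\xi')\ge0.7$ for large $k$. Independence then gives a deterministic site $u$ with $\P(\xi=u)\ge0.7$. It follows that
\[
0.6\le\P(a_{k+1}(0)=u)\le\P(u\text{ is $(k+1)$-armed})=4^{-n_{k+1}},
\]
a contradiction. \qed

\subsection{Proof of Proposition~\ref{prop:markov}}\label{sec:markov}

We shall attach a binary word $W_k(q)$ to each $q\in P_k$ and take $Z:=W_0$. The words of level $k$ are checked by a test which compares nearby words. The words of level $k+1$, together with the computations which test them, are stored one letter at a time in the words of level $k$. In this way the test of level $0$, which has bounded range and a finite alphabet, enforces the tests of all levels.

Two points of a $k$-net are \textbf{neighbours} if their distance is at most $20N_k$; a point is its own neighbour. By sliding a square of side $4N_k$ one unit at a time, we see that
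\begin{equation}\label{eq:conn}
\parbox{0.8\textwidth}{the points of a $k$-net in a rectangle with sides at least $4N_k$ form a non-empty set which is connected under the neighbour relation.}
\end{equation}
For a point $p$ of a $(k+1)$-net, the \textbf{cell} $(s,i)$ of $p$ is the square
\[
p+5N_k(s,i)+[0,5N_k)^2 .
\]
The cells with a given $s$ form a \emph{column} of $p$, and those with a given $i$ form a \emph{row} of $p$. Put $\tau_k:=N_k^{1/4}$, and note that $5N_k(\tau_{k+1}+1)\le N_{k+1}^{1/2}$.

\paragraph{Finitely many random bits per site.}
Let $p\in P_{k+1}$. Index the bits of $U_{k+1}(p)$ by $s=0,1,\dots$; there are fewer than $\tau_{k+1}$ of them. The $s$-th \textbf{donor} of $p$ is the first point of $P_k$ in the cell $(s,1)$ of $p$. These donors lie in $P_k\setminus P_{k+1}$, and no site is a donor twice. Let $\zeta(v)$ be bit $s$ of $U_{k+1}(p)$ if $v$ is the $s$-th donor of some $p\in P_{k+1}$, and let it be the spare bit of $v$ if $v$ is not a donor. By \eqref{eq:density}, each site lies in finitely many $P_k$, so $\zeta(v)$ is local. We call $\omega:=(U_0,\zeta)$ the \textbf{input}.

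The input determines in turn $P_1$, the strings $U_1$ on $P_1$, the set $P_2$, the strings $U_2$ on $P_2$, and so on. Hence it determines the sets $T_k$, their keys and the bars.

We claim that $\omega$ is \iid\ and uniform. To see this, run the preceding recursion on an \iid\ uniform input. Let $\cF_k$ be generated by $U_0$ and by the bits $\zeta(v)$ with $v\notin P_k$. By induction, $P_{k+1}$ is $\cF_k$-measurable, and given $\cF_k$ the bits $\zeta(v)$ with $v\in P_k$ are independent and fair. Passing to $\cF_{k+1}$ reveals those in $P_k\setminus P_{k+1}$. Thus, given $\cF_k$, the strings $U_{k+1}$ on $P_{k+1}$ and the bits of the non-donors in $P_k\setminus P_{k+1}$ are independent and uniform. These are the same conditional laws as in the construction from the source, and the claim follows.

\paragraph{Records.}
From now on, items which refer to $T_j$, to keys or to symbols of a level $j<3$ are omitted. For $q\in P_k$, let $m_k(q)$ be the parity of the number of bars of type at least $k+2$ with an end at $q$. Then
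\begin{equation}\label{eq:parity}
B_v-B_{v-e_1}\equiv m_0(v)\pmod 2 .
\end{equation}
The \textbf{header} of $q$ is
\[
H_k(q):=\big(\zeta(q),\ \mathbf 1_{\{q\in T_k\}},\ \kappa_k(q),\ \sigma_k(q),\ \sigma_{k+1}(q),\ m_k(q)\big).
\]
The \textbf{record} of $q$ consists of $U_k(q)$, followed by $H_k(q)$ and four lists. Each list has a radius, and gives positions relative to $q$, with some data attached:
\begin{enumerate}[label=(\alph*)]
\item the points of $P_{k+1}$ within radius $50N_{k+1}$, with their first priorities of level $k$ and their headers $H_{k+1}$;
\item the points of $T_k$ within radius $L_k$, with their second priorities;
\item the points of $T_{k+1}$ within radius $2L_{k+1}$, with their keys;
\item the points with $\sigma_{k+2}\neq0$ within radius $2S_{k+2}$, with this symbol and the length of their bar of type $k+2$ (zero if there is no bar).
\end{enumerate}
The sets involved are subsets of $P_k$, and their separation ensures that each list has at most $101^2$ entries. We sort the lists and pad them, so that all records of level $k$ have the same format. Records are local, and are determined by the input.

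\paragraph{Words.}
Let $M$ be a deterministic Turing machine with a single one-sided tape, to be chosen below. Given words on a $k$-net, the \textbf{view} of a point is the following binary string. It consists of a description of $M$, the numbers $A$ and $k$, and then the relative positions and words of the neighbours of the point, sorted and padded to a fixed format.

The \textbf{sheet} of $p\in P_{k+1}$ assigns to each cell $(s,i)$ of $p$ a letter with three components:
\begin{itemize}
\item the \emph{column bit}, which is bit $s$ of $W_{k+1}(p)$;
\item the \emph{row bit}, which is bit $i$ of the view of $p$;
\item for $0\le s,i\le\tau_{k+1}$, the \emph{table entry}, which is the content of tape square $i$ at time $s$ when $M$ is run on the view of $p$, together with the state if the head is there.
\end{itemize}
A component is blank when its index is out of range. The \textbf{word} $W_k(q)$ consists of the record of $q$ and, for each $p\in P_{k+1}$ within distance $25N_{k+1}$ of $q$, the letter of the sheet of $p$ in the cell containing $q$. This defines each level in terms of the next. We show below that the recursion has a unique solution.

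\paragraph{The test.}
Consider arbitrary words of the right length on an arbitrary $k$-net $P$. A point $q\in P$ \textbf{passes the test} if the following conditions hold. All quantities in them are to be read from the view of $q$.
\begin{enumerate}[label=(T\arabic*)]
\item The word has the prescribed format. In each list, the positions are distinct and within the radius of the list. A listed position within distance $20N_k$ of $q$ is a point of $P$. If a position listed by $q$ is within the radius of that list from a neighbour, then the neighbour lists it too, with the same data.

\item The point $q$ lists itself in (a) if and only if no point of that list at distance less than $N_{k+1}$ outranks it. It lists itself in (b) if and only if it is $k$-armed and no point of that list at distance less than $L_k$ outranks it. The priorities in its own entries are those of $U_k(q)$.

\item If $q$ lists itself in (a), let $H$ be the header in that entry, and require that the bit $\zeta$ of $q$ agrees with $H$. Otherwise let $H$ be zero. The point $q$ lists itself in (c), with the key given by $H$, if and only if $H$ says that $q\in T_{k+1}$. It lists itself in (d), with the symbol given by $H$, if and only if $H$ says that $\sigma_{k+2}(q)\ne0$. It has no other entry for itself in these lists. In the header of $q$, the symbol $\sigma_{k+1}$ is copied from $H$, while membership in $T_k$, the key and $\sigma_k$ have the values computed from $U_k(q)$, (b) and (c).

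\item Consider any entry of (d), with position $p$, symbol $h$ and length $\ell$. If $\ell\neq0$, then $p+\ell e_1$ lies in window $2h$ of $p$, and it is a point of $P$ if it is within distance $20N_k$ of $q$. If $q$ lies in this window, then $0<\ell\le\|q-p\|$. Finally, $m_k(q)$ is the sum modulo $2$ of the parity in $H$ and the number of entries with $\ell\neq0$ and $q\in\{p,p+\ell e_1\}$.

\item The letters held by $q$ are blank exactly where they should be. If $q$ and a neighbour hold letters of the same sheet, then their column bits, row bits or table entries agree when they lie in the same column, row or cell, respectively. A table entry at time $0$ is that of the initial configuration given by the row bits. A later entry follows from the three entries at the preceding time by the transition rule of $M$, the tape beyond the table being blank. At time $\tau_{k+1}$, the head can only appear in the accepting state, which $M$ never leaves.

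\item Suppose that $q$ holds bit $i$ of the view of $p$. From (a) it knows the positions of all neighbours of $p$, and hence the role of this bit. If the bit belongs to the parameters, the positions or the padding, then it has the correct value. If it stands for bit $s$ of the word of a neighbour $p'$ of $p$, and $q$ holds bit $s$ of that word as a column bit of $p'$, then the two bits agree.

\item A column bit of $p$ which belongs to the header of $p$ agrees with the header given in (a). If $q$ is the $s$-th donor of $p$, then the bit $\zeta$ of $q$ equals its column bit for $p$.
\end{enumerate}

\paragraph{Choice of the machine.}
The test is a single algorithm which takes a view as its input. It learns $A$, $k$ and the machine to be simulated from the view itself. We may therefore let $M$ be a machine which implements this algorithm, and there is no circularity.

We need to bound the running time of $M$ at level $k\ge1$. A view contains a bounded number of items, each having $O(A^2N_{k-1}^8)$ bits. The test performs arithmetic on numbers of this size, and evaluates one hash in $\F_k$, a field which can be constructed by exhaustive search in time polynomial in $N_{k-1}$. It never writes down a word or a view of level $k+1$; it only computes addresses within them. Hence the length of a view and the running time are both at most $(AN_{k-1})^{C_0}$, where $C_0$ depends on neither $A$ nor $k$. Since $\tau_k=N_{k-1}^{A/4}$, we can fix $A$ so large that
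\[
(AN_{k-1})^{C_0}<\tau_k\qquad\text{for all }k\ge1 .
\]
Thus every table contains a complete run of $M$, and a sheet is blank outside the rows and columns numbered $0,\dots,\tau_{k+1}$.

\begin{lemma}\label{lem:exist}
Almost surely, the recursion defining the words has a unique solution. Each word of this solution is local, and every point passes the test at every level.
\end{lemma}

\begin{proof}
Call a site \emph{$k$-busy} if it is within distance $25N_{k+1}$ of some $p\in P_{k+1}$ and one of its coordinates is within $N_{k+1}^{1/2}$ of the same coordinate of $p$. By \eqref{eq:density}, the box $\Lambda(v,90N_k)$ contains a $k$-busy site with probability at most $CN_{k+1}^{-1/2}$. Hence, almost surely,
\begin{equation}\label{eq:busy}
\text{for every $v$ and all large $k$, no site of $\Lambda(v,90N_k)$ is $k$-busy.}
\end{equation}
If $q\in P_k$ is not $k$-busy, then its letters are blank, and $W_k(q)$ is determined by its record. Otherwise $W_k(q)$ depends in addition on words of level $k+1$ within distance $45N_{k+1}$. When the recursion is unfolded from a word at $v$, the words of level $k$ which appear therefore belong to points of $\Lambda(v,90N_k)$. By \eqref{eq:busy}, the unfolding stops after consulting finitely many records. This proves existence, uniqueness and locality.

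All conditions of the test hold by construction, except possibly for acceptance in (T5). So if $q$ fails at level $k$, then $q$ is $k$-busy and some point within distance $25N_{k+1}$ of $q$ fails at level $k+1$. Repeating this contradicts \eqref{eq:busy}.
\end{proof}

Let $Z:=W_0$. This process is finite-valued, $Z_0$ is local, and $Z_v$ contains $\omega(v)$. Thus $Z$ is a companion, and $(Z,B)=\Phi(\omega)$ for a measurable map $\Phi$. Let $\Sigma$ be the set of configurations of words and bits on $\Z^2$ in which every site passes the test of level $0$ and \eqref{eq:parity} holds. It is a shift of finite type, and $(Z,B)\in\Sigma$ almost surely. It remains to show that $(Z,B)$ is uniform on $\Sigma$.

Call an input \textbf{regular} if the objects constructed from it have the following properties: no $P_k$ contains an infinite ascending chain for either priority; each site lies in finitely many sets $P_k$ and finitely many bars; \eqref{eq:busy} holds; and the ones of $B$ have upper density less than $1/2$ on each horizontal line. Almost every input is regular. For the last property this follows from \eqref{eq:cover} and the ergodic theorem for the chain in Section~\ref{sec:coding}. By the proof of Lemma~\ref{lem:exist}, $\Phi$ is defined on all regular inputs and maps them into $\Sigma$.

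\begin{lemma}\label{lem:unique}
If a configuration in $\Sigma$ has a regular input $\omega'$, then its words are those of $\Phi(\omega')$.
\end{lemma}

\begin{proof}
Suppose first that we are given words on a $k$-net $P$ and that every point passes the test. If some point lists a position $p$, then by (T1) and \eqref{eq:conn} all points of $P$ within the radius of that list from $p$ list it, with the same data. One of them is within distance $2N_k$ of $p$, so $p$ belongs to $P$ and lists itself. Thus each list describes exactly those points within its radius which list themselves.

Let $P'$ be the set of points which list themselves in (a). By (T2), it is an $N_{k+1}$-greedy subset of $P$, and hence a $(k+1)$-net. Let $p\in P'$. By (T5) and \eqref{eq:conn}, the column bit is constant along each column of $p$, within distance $25N_{k+1}$ of $p$, and the same holds for rows. Define the word of $p$ to be its string of column bits. If $p'$ is a neighbour of $p$ in $P'$, then each non-blank row of $p$ crosses each non-blank column of $p'$ in a square of side $5N_k$. This square is within distance $25N_{k+1}$ of both points, and it meets $P$. By (T6), the row bits of $p$ therefore spell the view of $p$. By (T5), $M$ accepts this view. We have obtained words on the $(k+1)$-net $P'$ for which every point passes the test.

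Starting from the given configuration, we obtain in this way nets and words at all levels. By (T7), the headers in the lists (a) are the headers of the words of the next level. By (T3), the bit $\zeta$ of a site is thus the same at all levels. Now (T2) and the donor condition in (T7) show, by induction on $k$, that the nets $P_k$, the strings $U_k$ on them and the sets $T_k$ are those constructed from $\omega'$. Here we use that greedy subsets are unique for a regular input.

The remaining parts of the records are then forced in turn. By (T3), the keys, the lists (c) and the symbols are correct. By (T4), so are the lengths in (d). The parities $m_k$ are correct by downward induction, since each site lies in finitely many nets. Hence all records are those constructed from $\omega'$. Finally, we saw that the letters are those of the sheets defined by the words of the next level. So the words solve the recursion, whose solution is unique by \eqref{eq:busy}.
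\end{proof}

Since $\omega$ is \iid\ and uniform on a finite set, almost surely every input which differs from $\omega$ at finitely many sites is regular. Fix such an $\omega$ and a finite set $\Delta$. Let $x\in\Sigma$ agree with $\Phi(\omega)$ off $\Delta$, and let $\omega'$ be its input. By Lemma~\ref{lem:unique}, $x$ and $\Phi(\omega')$ have the same words. By \eqref{eq:parity}, on each horizontal line their bits $B$ are either equal or complementary. In both configurations the ones have upper density less than $1/2$, so they are equal, and $x=\Phi(\omega')$.

Consequently, the admissible ways to fill in $\Delta$ are in bijection with those inputs $\omega'$ which agree with $\omega$ off $\Delta$ and satisfy $\Phi(\omega')=\Phi(\omega)$ off $\Delta$. Given $(Z,B)$ off $\Delta$, all these inputs are equally likely. Thus $(Z,B)$ is uniform on $\Sigma$. \qed

\section{Open problems}

Our construction depends on hard constraints, since a single violation of the test can corrupt words of arbitrarily high level.

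\begin{question}
Let $X$ be a finite-valued Markov random field on $\Z^d$ whose conditional probabilities are all positive. If $X$ is a finitary factor of an \iid\ process, must it be finitarily isomorphic to one?
\end{question}

The construction also sends information over distances which are very large compared with the lengths of the bars, and we have made no attempt to control the coding radius.

\begin{question}
Let $X$ be a finite-valued Markov random field on $\Z^d$ which is a finitary factor of an \iid\ process with a coding radius $R$ satisfying $\E R^d<\infty$. Must $X$ be finitarily isomorphic to an \iid\ process?
\end{question}

\begin{thebibliography}{99}\small

\bibitem{AS} O. Angel and Y. Spinka. Markov chains with exponential return times are finitary. \emph{Ergodic Theory Dynam. Systems} 41 (2021), 2918--2926.

\bibitem{BS} J. van den Berg and J. E. Steif. On the existence and nonexistence of finitary codings for a class of random fields. \emph{Ann. Probab.} 27 (1999), 1501--1522.

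\bibitem{CW} J. L. Carter and M. N. Wegman. Universal classes of hash functions. \emph{J. Comput. System Sci.} 18 (1979), 143--154.

\bibitem{CHMMP} N. Chandgotia, G. Han, B. Marcus, T. Meyerovitch and R. Pavlov. One-dimensional Markov random fields, Markov chains and topological Markov fields. \emph{Proc. Amer. Math. Soc.} 142 (2014), 227--242.

\bibitem{DRS} B. Durand, A. Romashchenko and A. Shen. Fixed-point tile sets and their applications. \emph{J. Comput. System Sci.} 78 (2012), 731--764.

\bibitem{Ga} U. Gabor. On the failure of Ornstein theory in the finitary category. arXiv:1909.11453.

\bibitem{Gacs} P. G\'acs. Reliable cellular automata with self-organization. \emph{J. Stat. Phys.} 103 (2001), 45--267.

\bibitem{KS1} M. Keane and M. Smorodinsky. Bernoulli schemes of the same entropy are finitarily isomorphic. \emph{Ann. of Math.} 109 (1979), 397--406.

\bibitem{KS2} M. Keane and M. Smorodinsky. Finitary isomorphisms of irreducible Markov shifts. \emph{Israel J. Math.} 34 (1979), 281--286.

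\bibitem{MaSh} K. Marton and P. C. Shields. The positive-divergence and blowing-up properties. \emph{Israel J. Math.} 86 (1994), 331--348.

\bibitem{MS} T. Meyerovitch and Y. Spinka. Entropy-efficient finitary codings. \emph{J. Mod. Dyn.} 20 (2024), 1--49.

\bibitem{R1} D. J. Rudolph. A characterization of those processes finitarily isomorphic to a Bernoulli shift. In \emph{Ergodic Theory and Dynamical Systems I} (1981), 1--64.

\bibitem{R2} D. J. Rudolph. A mixing Markov chain with exponentially decaying return times is finitarily Bernoulli. \emph{Ergodic Theory Dynam. Systems} 2 (1982), 85--97.

\bibitem{Sm} M. Smorodinsky. Finitary isomorphism of $m$-dependent processes. In \emph{Symbolic Dynamics and its Applications}, Contemp. Math. 135 (1992), 373--376.

\bibitem{S1} Y. Spinka. Finitary codings for spatial mixing Markov random fields. \emph{Ann. Probab.} 48 (2020), 1557--1591.

\bibitem{S2} Y. Spinka. A new proof of finitary isomorphism for Markov chains. arXiv:2506.04069.

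\bibitem{S3} Y. Spinka. Finitary codings and stochastic domination for Poisson representable processes. arXiv:2506.04797.

\bibitem{St} J. E. Steif. An elementary proof of Marton and Shields' obstruction to finitary coding. arXiv:2608.15179.

\end{thebibliography}

\end{document}
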